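\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\LA}{\mathcal A}
\newcommand{\LB}{\mathcal B}
\newcommand{\LE}{\mathcal E}
\newcommand{\LG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\LN}{\mathcal N}
\newcommand{\LZ}{\mathcal Z}
\newcommand{\fw}{\mathfrak w}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\begin{document}
\title{Sharp Asymptotics of Arm Probabilities\\ for the Critical Planar Ising Model}
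\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that arm probabilities of the critical Ising model on the square lattice are pure powers up to constants. This holds for the alternating interior events, for the six alternating boundary patterns, and for the interior one-arm event with exponent $5/96$. In an arbitrary simply connected domain with matching boundary conditions, we find the conformally covariant leading term, with a power-law error. In the full plane, the interior probabilities are asymptotic to a constant times a power.

\noindent\textbf{Keywords:} critical Ising model, arm events, sharp asymptotics, fermionic observable.
\end{abstract}

\section{Introduction}

Put a spin $\oplus$ or $\ominus$ on every face of $\mathbb Z^2$ (we call the faces \emph{cells}), and weight a configuration by
\[\exp\Big(\beta_c\sum_{x\sim y}\sigma_x\sigma_y\Big),\qquad \beta_c=\tfrac12\log(1+\sqrt2).\]
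This is the critical Ising model. Its interfaces converge to $\SLE_3$ \cite{CS,CDHKS}. From this, Wu \cite{Wu} computed the alternating arm exponents: prescribed arms cross an annulus of radii $n$ and $N$ with probability $N^{-\alpha+o(1)}$. In this paper we remove the $o(1)$.

Convergence without a rate does not suffice for this purpose, since its errors accumulate over the scales. We use three ingredients: (1) a power-law estimate for the boundary two-point function in rough domains; (2) an explicit function of the explored domain which is a martingale up to a small error; (3) exponential loss of memory for arm events.

Consecutive cells of a $\oplus$ path share a side, and consecutive cells of a $\ominus$ path share at least a vertex. This is the convention that matches interfaces with a fixed turning rule. Let $\Lambda_n=[-n,n]^2$ in the interior setting. In the boundary setting let $\Lambda_n=[-n,n]\times[0,n]$, with prescribed boundary conditions on the negative and positive half-axes. Let $\LA(n,N)$ be the event that $k$ monochromatic paths, with the clockwise pattern below, cross $\Lambda_N\setminus\Lambda_n$. A line of the table together with a value of $k$ is called a \emph{type}. The number $\ell$ counts the interfaces that the event forces to cross.
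\[
\begin{array}{lllll}
\text{setting}&\text{pattern}&k&\alpha&\ell\\ \hline
\text{interior}&\oplus&1&5/96&0\\
\text{interior}&\oplus\ominus\cdots\oplus\ominus&\text{even}&(4k^2-1)/24&k\\
(\oplus\oplus)&\ominus\oplus\cdots\ominus&\text{odd}&(k+1)(2k+3)/6&k+1\\
(\ominus\oplus)&\oplus\ominus\cdots\oplus\ominus&\text{even}&k(2k+5)/6&k+1\\
(\ominus\free)&\oplus\ominus\oplus\cdots&\text{any}&k(k+1)/3&k\\
(\free\free)&\ominus\oplus\ominus\cdots&\text{any}&k(2k-1)/6&k-1
\end{array}
\]
The last five lines list all the events of \cite[Theorems 1.1 and 1.2]{Wu}. Fix $n_0\ge1$ such that $\LA(n_0,N)\ne\emptyset$ for all $N>n_0$.

\begin{theorem}\label{thm:const}
For every type, uniformly over $n_0\le n<N\le m/2$ and over the boundary conditions $\tau$ on $\partial\Lambda_m$ (prescribed on the real axis in the boundary setting),
\[\mu^\tau_{\Lambda_m}[\LA(n,N)]\asymp (n/N)^{\alpha}.\]
\end{theorem}

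For the exact asymptotics, we let the arms end on boundary arcs of their own colours. In the interior setting, a \emph{polygon} is a simply connected lattice domain $D\ni0$ whose boundary consists of $k$ arcs coloured as the pattern. In the boundary setting, it is a simply connected lattice domain $D\subset\HH$ which agrees with the half-plane near $0$, boundary conditions included. Going clockwise from $0$, one meets the arc that begins along the negative axis, then $k$ arcs coloured as the pattern, then the arc that ends along the positive axis. A free arc is required to be a segment of the axis. No other regularity is assumed.

Let $R(D)$ be the largest $R$ such that $D$ and its boundary conditions agree with the plane or half-plane inside $\Lambda_R$. Let $\LA_n(D)$ be the event that every coloured arc is joined to $\Lambda_n$ by a path of its colour.

\begin{theorem}\label{thm:poly}
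For every type and every $n\ge n_0$, there are $C_n\in(0,\infty)$ and $c>0$ such that, uniformly over all polygons $D$,
\[\mu_D[\LA_n(D)]=C_nM(D)+O\big(R(D)^{-\alpha-c}\big),\]
where $M$ is the explicit conformally covariant function \eqref{eq:M}. In the interior setting, if $\phi$ maps $(D,0)$ onto $(\mathbb D,0)$ and $\zeta_1,\dots,\zeta_\ell$ are the images of the colour changes in cyclic order, then
\[M(D)=|\phi'(0)|^{\alpha}\,\frac{\prod_{i<l}|\zeta_i-\zeta_l|^{2/3}}{\Pf\big[|\zeta_i-\zeta_l|^{-1}\big]_{i<l}}.\]
\end{theorem}

\begin{theorem}\label{thm:plane}
Let $\mu$ be the critical Ising measure in the full plane. For every interior type and every $n\ge n_0$, the limit of $N^\alpha\mu[\LA(n,N)]$ as $N\to\infty$ exists and lies in $(0,\infty)$.
\end{theorem}

\begin{remark}
One has $M(D)\asymp R(D)^{-\alpha}$ as long as no arc degenerates. For $k=1$ in the interior, $M$ is the conformal radius to the power $-5/96$. For $k=2$, it is the Green's function of $\SLE_3$.
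\end{remark}

\begin{remark}
We do not obtain a rate in Theorem \ref{thm:plane}, nor its analogue for half-annuli. For the boundary types, exact asymptotics are proved in polygons only. Non-alternating patterns and other adjacency conventions are not treated.
\end{remark}

\smallbreak
\noindent\textbf{Relation to previous works.} The exponents of \cite{Wu} were extended to non-alternating sequences by K\"ohler-Schindler and Lehmkuehler \cite{KSL}, and the one-arm exponent is covered by Liu, Sun, Yu and Zhuang \cite{LSYZ}. All these estimates have an $o(1)$ in the exponent. To our knowledge, an estimate up to constants was available for our events only in the case of the universal exponent $1$ (two arms, free boundary).

Schramm \cite[Problem 3.1]{Sch} asked for such estimates in percolation. Du, Gao, Li and Zhuang \cite{DGLZ} obtained them for half-plane and polychromatic events, leaving the planar one-arm event open. We follow their scheme: compare with the continuum down to a mesoscopic scale, and remove the smaller scales by a coupling in the spirit of \cite{GPS}. They rely on the work of Binder and Richards \cite{BR}, which gives a power-law rate of convergence for a single Dobrushin interface in several models, the Ising model among them. We need several interfaces, free arcs and loops, so we prove our own quantitative input. Section \ref{sec:two} is a quantitative version of arguments of Chelkak and Smirnov \cite{CS} and Izyurov \cite{Izy}. The small steps of Section \ref{sec:mart} go back to \cite{LSW}, and $M$ is built from known SLE partition functions \cite{SW,HL}. The contraction in Section \ref{sec:arms} is that of Hairer and Mattingly \cite{HM}.

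\smallbreak
\noindent\textbf{Outline.} Section \ref{sec:pre} collects crossing estimates. Section \ref{sec:two} estimates the boundary two-point function. Section \ref{sec:mart} shows that $M$ is close to the expectation of a local quantity at a mesoscopic scale. Section \ref{sec:arms} proves the loss of memory and the three theorems.

\section{Preliminaries on the Ising Model}\label{sec:pre}

\noindent\textbf{Notations.} Constants $c,C>0$, and those implicit in $\lesssim,\asymp,O(\cdot)$, may change from line to line. They depend only on the type, and on $n$ where it is fixed. Radii are rounded to integers. Statements from \cite{Wu} are numbered as in the arXiv version.

\subsection{Domains and interfaces}

A \emph{domain} is a bounded simply connected open set which is the interior of a union of cells. Its boundary vertices and edges are understood as prime ends. Each boundary edge is labelled $\oplus$, $\ominus$ or free. A \emph{mark} is a boundary vertex where $\oplus$ meets $\ominus$. The \emph{special points} are the marks, the ends $u,v$ of the free arc and, in the boundary setting, the origin. A polygon has $\ell$ marks other than the origin.

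We fix a base point $o$ at distance $\gtrsim r$ from $\partial D$, with $r$ large, and a conformal map $\phi:(D,o)\to(\mathbb D,0)$. For polygons we take $r\le R(D)$, and $o=0$ or $o=ir/2$ according to the setting. \emph{Conformal} distances are distances between images under $\phi$. By Beurling's estimate,
\begin{equation}\label{eq:beurling}
\text{a connected set of diameter $d$ has conformal diameter }\lesssim(d/r)^{1/2}.
\end{equation}
The \emph{separation} $s$ is the least conformal distance between two special points, or $1$ if there are none. In the boundary setting, the origin is at conformal distance $\gtrsim1$ from the other special points, and the free arc has harmonic measure $\gtrsim1$.

Interfaces turn around the $\oplus$ cells at ambiguous vertices. To \emph{trace} an interface is to reveal the cells along it one at a time. After an exploration, $D'$ denotes the unrevealed component of $o$. It carries the Ising measure with the induced boundary conditions. The interfaces continue as those of $D'$, apart from excursions into the pieces that were cut off. If two tips arrive at the same vertex, we regard the arc between them as having length zero, so that $s=0$. For $\ell\ge1$, the event $\LA_m(D)$ says that the interfaces from the $\ell$ marks all reach $\Lambda_m$.

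\subsection{Crossing estimates}

We use the Markov property, the FKG inequality and the RSW estimate of \cite[Corollary 1.7]{CDH}. The latter says that a topological rectangle of extremal length at most $L$, with free ends and $\ominus$ sides, is crossed from end to end by $\oplus$ with probability at least $c(L)$. The same holds with the colours exchanged. By \eqref{eq:beurling}, it applies to tubes of bounded aspect ratio and conformal width $\gtrsim r^{-1/4}$.

\begin{lemma}\label{lem:collide}
Let $\eta$ be less than a small constant. The following bounds hold conditionally on the spins in $\{|\phi|\le1-2\eta\}$, and on those in $\Lambda_{r/2}$ in case (b).
\begin{itemize}
\item[(a)] Let $|\zeta|=1$ and $\eps\ge r^{-1/4}$. If no boundary edge in $\{\eps<|\phi-\zeta|<\eta\}$ has a given colour, then this colour crosses the annulus with probability $\lesssim(\eps/\eta)^c$.
\item[(b)] In a polygon, the probability that every coloured arc, together with the paths of its colour attached to it, has conformal diameter at least $\eta$ is $\lesssim((s+r^{-1/4})/\eta)^c$.
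\end{itemize}
\end{lemma}
\begin{proof}
For (a), use RSW to block each dyadic annulus, whatever the spins outside it.

For (b), put $\eps=s+r^{-1/4}$ and consider the closest pair of special points. As there are boundedly many special points, we can find an annulus around this pair which contains none of them, has radii between $\eps$ and $\eta/4$, and has ratio $\gtrsim(\eta/\eps)^c$. Every arc in its hole must send a path across it. Say the first of these arcs is $\ominus$, so that the adjacent side of the annulus is $\oplus$ or free. If the other side is $\oplus$ or free too, apply (a). Otherwise the last arc is $\oplus$, and its path separates the $\ominus$ path from that side. Reveal the $\ominus$ cluster of that side within the annulus. By FKG, a $\ominus$ crossing of the remaining region is at most as likely as if the side were $\oplus$, and (a) applies again.
\end{proof}

\subsection{Quasi-multiplicativity}

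Set $\pi(m,N)=\mu^\oplus_{\Lambda_{2N}}[\LA(m,N)]$. Let $\LB(m,N)$ be the event that more than $\ell$ interfaces cross $\Lambda_N\setminus\Lambda_m$. Let $\LA^{\rm sep}(m,N)$ be the event that the arms end in prescribed, well-spaced zones of $\partial\Lambda_N$ and extend a distance $cN$ further, inside disjoint boxes around these zones. We use the following facts, for radii at least $n_0$.
\begin{itemize}
\item[(P1)] If $A$ depends on the spins in $\Lambda_m$, then $\mu^\tau_{\Lambda_{2m}}[A]\asymp\mu^{\tau'}_{\Lambda_{2m}}[A]$ for all $\tau,\tau'$.
\item[(P2)] $\pi(n,N)\asymp\pi(n,m)\pi(m,N)$ for $n<m<N$, and $\pi(m,2m)\asymp1$.
\item[(P3)] $\mu^\oplus_{\Lambda_{2N}}[\LA^{\rm sep}(m,N)]\asymp\pi(m,N)$ for $N\ge2m$ large.
\item[(P4)] $\mu^\tau_{\Lambda_R}[\LA(m,R)\cap\LB(\rho,\rho')]\lesssim(\rho/\rho')^c\pi(m,R)$ for $m\le\rho<\rho'\le R$.
\item[(P5)] Let $E_m$ stand for $\LA_m(D)$ or for $\LA(m,N)$, and let $m\le\rho<\rho'$ be less than $R(D)$ or $N$. On $E_\rho\setminus\LB(\rho,\rho')$, the event $E_m$ is equivalent to $\LA(m,\rho')$.
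\end{itemize}

Properties (P2) and (P3) are \cite[Propositions 5.5, 5.7 and Lemmas 5.6, 5.8]{Wu}, obtained by the method of \cite{CDH}; see also \cite{KSL,GMM}. When $\ell=0$ they follow directly from FKG and RSW.

In the plane, (P1) is \cite[Corollary 5.4]{Wu}. In the half-plane, let $Z(\tau_1,\tau_2)$ be the partition function of the half-annulus with inner and outer boundary conditions $\tau_1,\tau_2$. By FKG it is enough to bound $Z(\oplus,\oplus)Z(\ominus,\ominus)/(Z(\oplus,\ominus)Z(\ominus,\oplus))$. For $(\ominus\oplus)$ this is a cross-ratio of two-point functions, and it is bounded by Proposition \ref{prop:two}, whose proof does not use (P1). In the other cases, one colour forms a half-circuit with probability at least $c$ for all $\tau_1,\tau_2$. Conditioning on the outermost one and using monotonicity bounds the ratio by $1/c$.

For (P4), (P1) and (P2) reduce the claim to the annulus $\Lambda_{\rho'}\setminus\Lambda_\rho$. If $\ell=0$, use FKG and RSW. If $\ell\ge1$, trace the interfaces from the outer boundary in order (in the half-plane, from one end or the other) until the $\ell$ required crossings are found. A further crossing forces a path of one colour through a region whose sides have the other colour or are free. By RSW this costs $(\rho/\rho')^c$.

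Finally, (P5) holds because the $\ell$ interfaces must use the only $\ell$ crossings. When $\ell=0$, the annulus contains a circuit or half-circuit of the colour of the arm.

\begin{lemma}\label{lem:glue}
Let $D$ be a polygon and take $r=R=R(D)$.
\begin{itemize}
\item[(a)] For $m\le R/4$, we have $\mu_D[\LA_m(D)]\lesssim(s+R^{-1/4})^c\pi(m,R)$.
\item[(b)] Suppose $s\ge s_0$, $\eps R\le\rho\le R/8$, $m\le\rho$, and $R$ is large. For every configuration $\omega$ in $\Lambda_\rho$,
\[\mu_D[\omega,\LA_m(D)]\ge c(s_0,\eps)\,\mu^\oplus_{\Lambda_{8\rho}}[\omega,\LA^{\rm sep}(m,2\rho)].\]
In particular, $\mu_D[\LA_m(D)]\ge c(s_0)\pi(m,R)$ for $m\le R/8$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma \ref{lem:collide}(b), (P1) and (P2). For (b), join the boxes around the landing zones to the corresponding arcs by non-adjacent tubes outside $\Lambda_{2\rho}$, of conformal width $c(s_0,\eps)$. Given the spins off the tubes, the tubes are independent. The event $\{\omega\}\cap\LA^{\rm sep}$ is increasing in the $\oplus$ tubes and decreasing in the $\ominus$ tubes. By FKG and RSW, all arms can therefore be connected to their arcs at constant cost. Now apply (P1) and (P3).
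\end{proof}

\section{The Boundary Two-Point Function}\label{sec:two}

\subsection{Definitions and Statements}

Let $D$ be a domain with at most one free arc $[u,v]$, which is straight, and let $r=\operatorname{dist}(o,\partial D)$. Contract the free arc to a single vertex $\fw$. For boundary vertices $a_1,\dots,a_{2j}$, let $Z(a_1,\dots,a_{2j})$ be the sum of $(\sqrt2-1)^{|P|}$ over the sets $P$ of non-free edges whose odd-degree vertices are exactly the $a_i$. This is the partition function of the boundary condition with these marks, where $\fw$ is adjoined if the number of marks is odd.

The ratio $\la a_1\cdots a_{2j}\ra=Z(a_1,\dots,a_{2j})/Z(\emptyset)$ is a boundary spin correlation of the dual Ising model. For points in cyclic order it equals $\Pf[\la a_ia_l\ra]_{i<l}$ by \cite{GBK}. By Griffiths' inequality it is at least $\prod_i\la a_{2i-1}a_{2i}\ra$.

Identify boundary points with their images under $\phi$, and set
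\begin{equation}\label{eq:K}
K(a,b)=\frac{q+q^{-1}}{2|a-b|},\qquad q^2=\frac{|a-u||b-v|}{|a-v||b-u|},\qquad K(a,\fw)=\Big(\frac{|u-v|}{2|a-u||a-v|}\Big)^{1/2},
\end{equation}
with $q=1$ if there is no free arc. These kernels are M\"obius covariant with weight $1/2$ at $a$ and $b$, so we may also evaluate them in a half-plane.

From now on, $\LE$ denotes any quantity bounded by $Cs^{-C}r^{-c}$, where $s$ is the least conformal distance between the points involved, $u$ and $v$ included. Statements containing $\LE$ are asserted only for $s\ge r^{-c}$, with $c$ small.

\begin{proposition}\label{prop:two}
There are positive numbers $c_a(D)$, indexed by the boundary vertices off the free arc, such that
\[\la ab\ra=c_ac_bK(a,b)(1+\LE),\qquad \la a\fw\ra=c_aK(a,\fw)(1+\LE).\]
\end{proposition}

The factors $c_a$ depend on the microscopic shape of the boundary. We only need to know how they respond to a distant change.

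\begin{lemma}\label{lem:local}
Let $D'$ be obtained from $D$ by removing cells within conformal distance $s/10$ of a boundary point, which is at conformal distance at least $s$ from $a$ and from the free arc. With $g=\phi_{D'}\circ\phi_D^{-1}$, we have $c_a(D')=c_a(D)|g'(a)|^{1/2}(1+\LE)$.
\end{lemma}

\subsection{Estimates on the observable}

Let $F_a$ be the fermionic observable with source at the boundary vertex $a$, possibly $a=\fw$. It is a complex function on the edges. For a real linear combination $F=\sum t_aF_a$, there is a real function $H$ on vertices, cells and boundary edges, unique up to an additive constant, with the following properties. See \cite[Section 3]{CS} for (H1), (H3) and (H4), \cite[Section 3]{CCK} for the description by corner variables that gives (H2), and \cite{Izy,CHI} for free arcs.
\begin{itemize}
\item[(H1)] If the cells $z,z'$ share the side $e$, then $H(z')-H(z)=\Imm(F(e)^2(z'-z))$. If $y$ is an endpoint of a side $e$ of $z$, then $0\le H(y)-H(z)\lesssim|F(e)|^2$.
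\item[(H2)] $H$ equals $H(\fw)$ on the free arc. On the two non-free boundary edges at a boundary vertex $y$, its values are $H(y)-(X+t_y)^2$ and $H(y)-(X-t_y)^2$. Here $X=\sum_{a\ne y}\pm t_a\la ay\ra$, with signs that do not depend on the $t_a$. Thus the boundary values are piecewise constant, with jumps only at the sources and at $u,v$.
\item[(H3)] $H$ is superharmonic on cells. It is subharmonic on vertices, except at the sources other than $\fw$. This refers to walks which are simple random walks inside $D$, and which are killed at the boundary, with weights bounded away from $0$ and $\infty$, receiving the boundary value. At a cell, $|\Delta H|$ is comparable to the squared oscillation of $F$ over its sides.
\item[(H4)] If $|H|\le A$ on a disc of radius $d$ in $D$, then at its centre $|F|^2\lesssim A/d$ and $|\nabla F|^2\lesssim A/d^3$.
\end{itemize}
We also need the comparability property \cite[Lemma 3.8]{CS}:
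\begin{equation}\label{eq:compar}
\text{if }H\ge0,\text{ then }H(y)\lesssim H(z)\text{ for each corner $y$ of each cell $z$.}
\end{equation}
This holds up to the boundary. Indeed, superharmonicity bounds the increments of $H$ around $z$ by $CH(z)$. These increments are quadratic in $F$, and by (H3) and (H1) they all vanish only if $F=0$ on the sides of $z$. By homogeneity, $|F|^2\lesssim H(z)$ there.

\begin{lemma}\label{lem:walk}
Let $\eps\ge r^{-1/10}$. Either walk, started at $z$, moves a conformal distance $\eps$ before it is killed with probability $\lesssim\eps^{-2}(1-|\phi(z)|+r^{-c})$.
\end{lemma}
\begin{proof}
We may assume $1-|\phi(z)|\le\eps/4$. Let $\zeta=\phi(z)/|\phi(z)|$ and $U=1-\Ree(\bar\zeta\phi)\ge|\phi-\zeta|^2/2$. This function is bounded and harmonic, so its discrete Laplacian is $O(d^{-4})$ at distance $d$ from $\partial D$. By the weak Beurling estimate, the walk spends expected time $O(4^j)$ at distance of order $2^j$ from $\partial D$. Hence, until it comes within $r^{1/2}$ of $\partial D$, $U$ is a martingale up to a total expected error $O(1/r)$. Optional stopping gives the required bound for moving $\eps/2$ before that time. Afterwards, with probability $1-O(r^{-c})$, the walk is killed within Euclidean distance $r^{3/4}$. By \eqref{eq:beurling} this is a conformal distance $O(r^{-1/8})$.
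\end{proof}

\begin{lemma}\label{lem:H}
Let $F$ have at most two sources, and normalize $H$ so that its least boundary value is $0$. Let $h$ be the bounded harmonic extension of the boundary values to $\mathbb D$, and let $P_a$ be the Poisson kernel at $a$. There are $m_a\ge0$, for the sources $a\ne\fw$, such that
\[H=\Big(h+\sum m_aP_a\Big)\circ\phi+\LE\, H(o)\qquad\text{on }\{|\phi|\le1/2\}.\]
\end{lemma}
\begin{proof}
By (H3) and (H1), $H\ge0$, and we may assume $H(o)=1$. In this proof, sources are those other than $\fw$. Let $r^{-c}\le\eps\le s/10$.

\emph{Upper bound.} With probability $\gtrsim\eps^C$, the walk follows a given chain of $O(\log(1/\eps))$ Whitney discs to conformal depth $c\eps^3$. By Lemma \ref{lem:walk} it is then killed within conformal distance $\eps/10$ with probability at least $1/2$. In particular each boundary arc is hit from $o$ with probability $\gtrsim s^C$. By superharmonicity, the boundary values are $\lesssim s^{-C}$. We claim that
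\begin{equation}\label{eq:carleson}
H\lesssim\eps^{-C}\quad\text{at conformal distance at least $\eps$ from the sources.}
\end{equation}
Suppose that a vertex there has a value $A$ larger than all boundary values. By the maximum principle, it is joined to a source by a path $\Gamma$ of vertices on which $H\ge A$. By \eqref{eq:compar}, $H\gtrsim A$ on the cells along $\Gamma$. The path crosses the half-annulus of conformal radii $\eps/2$ and $\eps$ around that source.

From any cell near the middle of this half-annulus, the walk has probability $\gtrsim\eps^C$ to stay in it until it is killed at its left end, and likewise for the right end. Two such trajectories form a crosscut, which must meet $\Gamma$. So, for one of the two ends, all such trajectories visit a cell along $\Gamma$. The walk from $o$ reaches the middle with probability $\gtrsim\eps^C$. Superharmonicity gives $1\gtrsim\eps^CA$, which is \eqref{eq:carleson}.

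\emph{Boundary values.} Let $\eta\ll\eps$. Take a point with $1-|\phi|\le2\eta$, at conformal distance at least $3\eps$ from the sources and from $u,v$. There $H$ differs from the nearest boundary value by $O(\eps^{-C}(\eta+r^{-c}))$. Indeed, by \eqref{eq:carleson} and Lemma \ref{lem:walk}, the walk on vertices gives the upper bound and the walk on cells gives the lower bound. Both bounds apply to both kinds of points, since $H(y)\ge H(z)$.

\emph{Harmonic approximation.} By Koebe's theorems, $\{|\phi|\le1-\eta\}$ has diameter $\lesssim\eta^{-2}r$ and lies at distance $\gtrsim\eta^2r$ from $\partial D$. By \eqref{eq:carleson}, (H3) and (H4), on this region
\[H\lesssim\eta^{-C},\qquad|\nabla H|\lesssim\eta^{-C}r^{-1},\qquad|\Delta H|\lesssim\eta^{-C}r^{-3}.\]
Average $H$ against a smooth kernel of width $r^{3/4}$. This changes it by $O(\eta^{-C}r^{-1/4})$ and yields a function whose continuous Laplacian is $O(\eta^{-C}r^{-3})$. So $H$ is within $O(\eta^{-C}r^{-1/4})$ of the Poisson integral of the averaged values on $\{|\phi|=1-\eta\}$.

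These values are non-negative and have bounded total mass. They are close to the boundary values outside the $3\eps$-neighbourhoods of the sources and of $u,v$. Near $u,v$ they are $\lesssim s^{-C}$ by \eqref{eq:carleson}. Replacing the mass near each source by an atom changes the Poisson integral on $\{|\phi|\le1/2\}$ by $O(\eps)$. Take $\eta$ to be a small negative power of $r$, and $\eps$ a small power of $\eta$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:two} and Lemma \ref{lem:local}}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Map $D$ onto $\HH$ by $\psi$, with $\psi(o)=i$ and with $\infty$ off the free arc, at conformal distance $\gtrsim s$ from the points involved. Put $f=F/\sqrt{\psi'}$, viewed as a function of $w=\psi(z)$ on a small fixed disc $U$ around $i$. By (H1) and (H4), $F^2$ is approximated by difference quotients of $H$. Taking these at scale $r\sqrt{|\LE|}$ in Lemma \ref{lem:H} gives
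\begin{equation}\label{eq:f2}
f^2=\sum_a\frac{m_a}{(w-a)^2}-\frac1\pi\sum_y\frac{J_y}{w-y}+\LE\,H(o)\quad\text{on }U,
\end{equation}
where $J_y$ is the jump of the boundary values at $y$, and the $m_a$ are now expressed in the half-plane.

For a rational function with poles of bounded order at our points, the partial fraction coefficients are at most $Cs^{-C}$ times its supremum on $U$. Since $H(o)\lesssim s^{-C}(\sum m_a+\sum|J_y|)$, we get $H(o)\lesssim s^{-C}\sup_U|f|^2$. So the error in \eqref{eq:f2} is $\LE\sup_U|f|^2$, and we may compare coefficients in approximate identities.

From now on, $m_a$ is the coefficient obtained for $F=F_a$, and $c_a=(\pi m_a/2)^{1/2}$. Let $\kappa_a$ be the analytic continuation of $\pm K(a,\cdot)$ with residue $1$ at $a$. We claim that
\begin{equation}\label{eq:fa}
f_a=\pm\sqrt{m_a}\,(\kappa_a+\LE)\quad\text{on }U.
\end{equation}
Without a free arc, $F_a$ has no jumps and $\kappa_a=1/(w-a)$, so this is \eqref{eq:f2}. The sign is constant by (H4).

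With a free arc, take $u<v$ and $\lambda=\la a\fw\ra$, and rescale $F_a$ so that $\sup_U|f_a|=1$. By (H2), the jumps of $F_a+tF_\fw$ at $u,v,a$ are $(\lambda+t)^2$, $-(\lambda-t)^2$ and $-4\lambda t$, up to changing the sign of $t$. Apply \eqref{eq:f2} to $F_\fw$, $F_a$ and $F_a\pm F_\fw$. We obtain, for some real $m'$,
\begin{gather*}
f_\fw^2=\frac{v-u}{\pi(w-u)(w-v)}+\LE,\qquad f_a^2=\frac{m_a}{(w-a)^2}+\lambda^2f_\fw^2+\LE,\\
f_af_\fw=\frac{m'}{(w-a)^2}\pm\frac\lambda\pi\Big(\frac1{w-u}+\frac1{w-v}-\frac2{w-a}\Big)+\LE.
\end{gather*}
Compare the square of the last expression with the product of the first two. The pole of order four at $a$ gives $m'=\LE$. The pole of order two then gives $\lambda^2=\frac\pi2m_aK(a,\fw)^2+\LE$. Since $m_a+\lambda^2\gtrsim s^C$, this is the second formula of the proposition. Dividing $f_af_\fw$ by $f_\fw$ gives \eqref{eq:fa}.

Finally apply \eqref{eq:f2} to $F_a/\sqrt{m_a}+F_b/\sqrt{m_b}$ and compare residues at $a$. By (H2), the jump there has size $4\la ab\ra/\sqrt{m_am_b}$. On the other hand, $\kappa_a^2$ has no residue at $a$, so the residue of $(\kappa_a\pm\kappa_b)^2$ has size $2K(a,b)$. This proves the first formula.
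\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $b,b'$ be boundary vertices near $a$, at conformal distance of order $\eta\ll s$ from $a$ and from each other. Let $\mu^\oplus$ have all non-free edges labelled $\oplus$, and let $\mu^{ab}$ have the short arc $(ab)$ changed to $\ominus$. If $B$ is the event that all cells of $D\setminus D'$ are $\oplus$, then
\[\frac{\la ab\ra_{D'}}{\la ab\ra_D}=\frac{\mu_D^{ab}[B]}{\mu_D^\oplus[B]}\le1.\]
Under $\mu^{ab}_D$, reveal the $\ominus$ cluster of the arc. By Lemma \ref{lem:collide}(a), it stays within conformal distance $s/4$ of $a$ with probability $1-O((\eta/s)^c)$. In that case, by FKG, $B$ has conditional probability at least $\mu^\oplus_D[B]$. So the ratio is $1-O((\eta/s)^c)$.

Put $\gamma_a=c_a(D')/(c_a(D)|g'(a)|^{1/2})$. Take $\eta$ to be a small negative power of $r$, and apply Proposition \ref{prop:two} in both domains. This gives $\gamma_a\gamma_b=1+\LE$. The same holds for the pairs $(a,b')$ and $(b,b')$, hence $\gamma_a=1+\LE$.
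\end{proof}

\section{An Approximate Martingale}\label{sec:mart}

\subsection{Definitions and Statements}

For any boundary condition, let $\LZ=\Pf[K(a_i,a_l)]_{i<l}$ over the marks, with $\fw$ adjoined if their number is odd. If there is a free arc, multiply it by $|u-v|^{-1/8}$. Then $\LZ$ is covariant with weight $1/2$ at the marks and $1/16$ at $u,v$.

In a polygon, give charge $q_i=2$ to each mark and $q_i=1/2$ to each end of the free arc, the origin excepted. In the boundary setting, give the origin the charge $q_0$ that makes the total equal to $-1$. With $\zeta_i$ the images of the special points under $\phi$, define
\begin{equation}\label{eq:M}
M(D)=|\phi'(0)|^\alpha\,\frac{\LN}{\LZ},\qquad\LN=\prod_{i<l}|\zeta_i-\zeta_l|^{q_iq_l/6}.
\end{equation}
In the boundary setting, $\LN$ has weight $q_i(q_i+1)/12$ at $\zeta_i$. This agrees with the weight of $\LZ$ except at the origin, where the difference is the exponent $\alpha$ of the table. So $M$ does not depend on the base point.

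By Griffiths' inequality and Proposition \ref{prop:two}, in the limit of fine mesh, the Pfaffian is at least the product of $K$ over a pairing. Hence $\LZ\gtrsim1$, and
\begin{equation}\label{eq:Mbounds}
s^C\lesssim\LN/\LZ\lesssim s^c,\qquad|\phi'(0)|\lesssim1/r.
\end{equation}
The derivatives of $\LN/\LZ$ are $O(s^{-C})$. Together with \eqref{eq:Mbounds}, this shows that $\LN/\LZ$ is uniformly H\"older continuous.

\begin{proposition}\label{prop:mart}
There is $\delta>0$ with the following property. For each large $r$, there is a function $\Phi$ of the spins in $\Lambda_{r^{1+2\delta}}$, with $0\le\Phi\lesssim1$, such that for every polygon $D$ with $R=R(D)\in[r^{1+3\delta},r^{1+4\delta}]$,
\begin{align}
\pi(r,R)&\lesssim(r/R)^\alpha,\label{eq:apriori}\\
\big|\mu_D[\Phi\one_{\LA_r(D)}]-r^\alpha M(D)\big|&\lesssim r^{-c}(r/R)^\alpha.\label{eq:main}
\end{align}
\end{proposition}

We write $r_1=r^{1+\delta}$, $r_2=r^{1+2\delta}$ and $T=\log(r|\phi'(o)|)$.

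\subsection{Estimates on one step}

Let $x$ be a mark. A \emph{step of size $\rho$} traces the interface from $x$ until the revealed cells reach conformal distance $\rho$ from $x$, or until an earlier stopping time. Increments over the step are denoted by $\Delta$. By RSW, with probability at least $c$ the interface is confined to a thin radial tube. So a step that is not stopped early satisfies
\begin{equation}\label{eq:progress}
\E[\Delta T]\gtrsim\rho^2.
\end{equation}

Map $D$ onto $\HH$ by $\psi$, sending to $\infty$ an end of the free arc if there is one, and another mark otherwise. We track the images $y$ of the special points, of $o$ and of $0$, and the logarithms of the derivatives of $\psi$ there. At special points only the increments of these logarithms are used. A dot denotes the derivative along the Loewner flow with $x$ frozen:
\[\dot y=\frac{2}{y-x},\qquad(\log\psi'(y))^{\textstyle\cdot}=-\frac{2}{(y-x)^2}.\]
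We include in $\LZ$ its covariance factors $|\psi'(y)|^{1/2}$ and $|\psi'(y)|^{1/16}$ for $y\ne x$. For a conformally invariant function $\Psi$ of these data, set
\[\LL N=\tfrac32\partial_x^2N+\dot N,\qquad\LG\Psi=\frac{\LL(\LZ\Psi)}{\LZ\,\dot T}.\]
Thus $\LG$ is the generator of $\SLE_3$ with partition function $\LZ$, parametrized by $T$.

For $\ell\ge1$, the product $\LZ M$ is one of the local martingales of \cite[Theorem 6]{SW}: a product $\prod|y_i-y_l|^{q_iq_l/6}\prod|\psi'(y_i)|^{q_i(q_i+1)/12}$ with charge $2$ at $x$. In the interior setting, $\psi(0)$ and its conjugate each carry the charge $-k-1/2$. Therefore
\begin{equation}\label{eq:GM}
\LG M=0.
\end{equation}

\begin{lemma}\label{lem:step}
Suppose $r^{-1/4}\le\rho\le cs^C$, and the derivatives of $\Psi$ of order at most three are $O(s^{-C})$. For a step of size $\rho$,
\[\E[\Delta\Psi]=\E[\Delta T]\,\LG\Psi+O\big(s^{-C}(\rho^3+r^{-c})\big).\]
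\end{lemma}
\begin{proof}
Write $\approx$ for equality up to the stated error. Let $2t$ be the half-plane capacity of the removed hull, and let $W$ be the displacement of $x$ under the hydrodynamically normalized map. Then $t,W^2\lesssim s^{-C}\rho^2$. By the expansion of the map of a small hull \cite[Proposition 3.46]{Law}, smooth functions satisfy
\begin{equation}\label{eq:taylor}
\Delta N\approx W\partial_xN+\tfrac12W^2\partial_x^2N+t\dot N.
\end{equation}

Let $\tau,\tau'$ be two boundary conditions with the same free arc, which agree near $x$. On the outcome of the step,
\begin{equation}\label{eq:RN}
\frac{d\mu^{\tau'}}{d\mu^\tau}=\frac{(Z^{\tau'}/Z^\tau)(D')}{(Z^{\tau'}/Z^\tau)(D)}=\frac{(\LZ^{\tau'}/\LZ^\tau)(D')}{(\LZ^{\tau'}/\LZ^\tau)(D)}\,(1+\LE).
\end{equation}
The first identity is the Markov property. For the second, use the Pfaffian formula and Proposition \ref{prop:two}. The factor $c_x$ cancels in each ratio, and the other factors $c_a$ are handled by Lemma \ref{lem:local}.

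Let $\tau_0$ have the marks $x$ and $\infty$ if there is no free arc, and the single mark $x$ otherwise. In the second case, by symmetry, let the free arc be $(u,\infty)$. Write $\E_0$ and $\LZ_0$ for the corresponding expectation and partition function. Up to covariance factors, $\LZ_0$ is $1$ or $(u-x)^{-1/2}$, and $\LL\LZ_0=0$. Let $\tau_y$ have the marks $x$ and $y$. In the two cases, $N_y=\LZ^{\tau_y}/\LZ_0$ is proportional to
\[\frac{\psi'(y)^{1/2}}{|x-y|}\qquad\text{or}\qquad\frac{\psi'(y)^{1/2}(2u-x-y)}{|x-y|\sqrt{u-y}}.\]
Direct differentiation gives $\LL(\LZ_0N_y)=0$ and $\partial_x^2N_y=2\partial_xN_y/(y-x)$. Since a density has mean one, \eqref{eq:RN} gives $\E_0[\Delta N_y]\approx0$. By \eqref{eq:taylor}, this reads
\[\E_0[W-3t\,\partial_x\log\LZ_0]+\frac{\E_0[W^2-3t]}{y-x}\approx0.\]
Take two vertices $y$ at conformal distance $\gtrsim s$ from each other and from the special points. It follows that both expectations are $\approx0$. Hence $\E_0[\Delta(N/\LZ_0)]\approx\E_0[t]\,\LL N/\LZ_0$ for smooth $N$.

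Take $N=\LZ\Psi$ and pass to the actual boundary condition by \eqref{eq:RN}. This gives $\E[\Delta\Psi]\approx\E_0[t]\,\LL(\LZ\Psi)/\LZ$. Finally, $\E_0[t]\approx\E[t]$ and $\Delta T\approx t\dot T$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mart} when $\ell\ge1$}

Trace the $\ell$ interfaces in turn until they touch $\Lambda_r$. On $\LA_r(D)$, let $D^r$ be the resulting polygon. We first show that, for $r\le R\le r^2$ and some $c_1>0$,
\begin{equation}\label{eq:approx}
\big|\mu_D[M(D^r)\one_{\LA_r(D)}]-M(D)\big|\lesssim r^{-\alpha-c_1}.
\end{equation}
Let $\rho$ be a small negative power of $r$ and $\eps$ a small power of $\rho$. Divide the exploration into steps of size $\rho$, until it ends or the separation falls below $\eps$. At most $\ell$ steps are stopped early, and $T$ increases by $O(\log r)$ in total. By \eqref{eq:progress}, the expected number of steps is $O(\rho^{-2}\log r)$. By Lemma \ref{lem:step} and \eqref{eq:GM}, the expectation of $r^\alpha M$ changes in total by $O(\eps^{-C}(\rho+\rho^{-2}r^{-c})\log r)$. This is a negative power of $r$.

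Suppose the separation has fallen below $\eps$. Then $r^\alpha M\lesssim\eps^c$ at that time, by \eqref{eq:Mbounds}. If $D^r$ has separation at least $C\sqrt\eps$, then each of its coloured arcs has diameter at least $\sqrt\eps$ in the conformal coordinates of that time. It is also joined by its own colour to the corresponding arc of that time. By Lemma \ref{lem:collide}(b), this has conditional probability $\lesssim\eps^c$. Otherwise $r^\alpha M(D^r)\lesssim\eps^c$. This proves \eqref{eq:approx}. We fix $\delta\le1/4$ with $8\alpha\delta\le c_1$.

\begin{proof}[Proof of \eqref{eq:apriori}]
Let $D_R$ be the polygon $\Lambda_R$ with evenly spaced arcs, so that $M(D_R)\asymp R^{-\alpha}$. Let $p$ be the probability that $\LA_r(D_R)$ holds and $D^r$ has separation at least $s_0$. By Lemma \ref{lem:glue}, applied to $D_R$ and to $D^r$,
\[\pi(r,R)\lesssim\mu_{D_R}[\LA_{r/4}(D_R)]\lesssim(s_0+r^{-1/4})^c\,\pi(r,R)+p.\]
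For a small constant $s_0$, this gives $\pi(r,R)\lesssim p$. On the event defining $p$ we have $r^\alpha M(D^r)\gtrsim1$. So $p\lesssim(r/R)^\alpha$ by \eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
On $\LA_r(D)\setminus\LB(r_1,r_2)$, each traced interface uses exactly one of the $\ell$ crossings of $\Lambda_{r_2}\setminus\Lambda_{r_1}$. So the part of $D^r$ inside $\Lambda_{r_1}$ is determined by the spins in $\Lambda_{r_2}$. By Beurling's estimate, this part determines $r|\phi'(0)|$ and the harmonic measures of the arcs up to $O((r/r_1)^{1/2})$. By H\"older continuity, it determines $r^\alpha M(D^r)$ up to $O(r^{-c})$.

Define $\Phi$ as the infimum of $r^\alpha M(D^r)$ over all polygons and configurations in this event having the given spins in $\Lambda_{r_2}$. Put $\Phi=0$ if there are none. By (P4),
\[\mu_D\big[\,|\Phi-r^\alpha M(D^r)|\,\one_{\LA_r(D)}\big]\lesssim r^{-c}\pi(r,R).\]
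Now combine this with \eqref{eq:apriori} and \eqref{eq:approx}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mart} when $\ell=0$}

Now there is no mark to start from. The exploration will repeatedly create and lose an \emph{auxiliary arc}, of the colour opposite to the arm. We call the other coloured arc the \emph{main arc}. Let $\theta/2\pi$ be the harmonic measure of the auxiliary arc from $o$, with $\theta=0$ if it is absent. We describe the exploration and a test function $\Psi$ in each of the two cases.

\smallbreak
\noindent\textbf{Free boundary.} Let $u$ be the right end of the free arc. If there is a mark $x$, trace its interface. Otherwise reveal the cell above the last free edge at $u$. Stop on touching $\Lambda_r$, and call the resulting domain $D^r$. This exploration follows the boundary of the $\ominus$ cluster of the main arc, and it touches $\Lambda_r$ exactly on $\LA_r(D)$. At each time, the boundary is $\ominus$ from $v$ to $x$ and $\oplus$ from $x$ to $u$.

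In the half-plane chart with $\psi(z)\sim-1/z$ at the origin, extend $M$ by
\[M=|x-v|^{2/3}|u-v|^{-1/2}.\]
For $x=u$ this agrees with \eqref{eq:M}. Moreover $\LG M=0$, because $\LZ M$ is the local martingale with charges $2,\frac12,-\frac32,-2$ at $x,v,u,0$. We take $\Psi=r^\alpha M$. It is H\"older continuous, and is bounded by a power of the harmonic measure of the main arc.

\smallbreak
\noindent\textbf{Interior.} If there are marks, trace the interface from one of them. Otherwise reveal a cell that shares a side with the boundary, chosen as specified below. There is never more than one $\ominus$ arc. Let $D^*$ be the component of $0$ left after removing the $\oplus$ cluster of $\partial D$ and all cells sharing a side with this cluster or with $\partial D$. It is contained in every domain of the exploration. Let $T^*$ be its value of $T$, with $T^*=\infty$ if it is empty.

Fix a smooth $\chi\ge0$, supported in $[\log2,\log1000]$ and positive on $[\log3,\log200]$. Here $\LG$ is the generator of radial $\SLE_3(-3)$ \cite{SW}, so that
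\[\LG=\partial_T+\tfrac32\partial_\theta^2-\tfrac12\cot(\theta/2)\partial_\theta.\]
Let $S$ be the hitting time of $2\pi$ by the corresponding diffusion reflected at $0$, and put $\Psi(T,\theta)=\E_\theta[\chi(T+S)]$. Then $\LG\Psi=0$. All $T$-derivatives of $\Psi$ are bounded. By the equation, its other derivatives grow at most polynomially at the two ends. Stopping the diffusion gives
\begin{equation}\label{eq:ends}
|\Psi(T,\theta)-\Psi(T,0)|\lesssim\theta^2,\qquad|\Psi(T,\theta)-\chi(T)|\lesssim(2\pi-\theta)^c,
\end{equation}
since the diffusion goes from $0$ to $\theta$ in expected time $O(\theta^2)$, and behaves near $2\pi$ as a Bessel process of dimension $1/3$. By \cite{SSW}, the density of $S$ from $0$ is $Ce^{-5t/96}(1+O(e^{-ct}))$ as $t\to\infty$. Multiplying $\chi$ by a constant, we get
\begin{equation}\label{eq:tail}
\Psi(T(D),0)=r^\alpha M(D)\,\big(1+O((r/R)^c)\big).
\end{equation}

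\smallbreak
\noindent\textbf{Division into steps.} Choose negative powers $\eps_1\gg\eps_2\gg\rho$ of $r$. Each is a sufficiently high power of the previous one, and $\rho$ is still a small power of $1/r$. We stop when the main arc has harmonic measure less than $\eps_1$. We also stop on touching $\Lambda_r$ in the boundary case, and after a step that brings $T$ above $\log1000$ in the interior case.

When $\theta>\eps_2$, we make a \emph{regular} step of size $\rho$, to which Lemma \ref{lem:step} applies. When $\theta\le\eps_2$, we make a \emph{singular} step of size $\rho'=C_0\eps_2$, with $C_0$ a large constant. In the boundary case, this means following the exploration to conformal distance $\rho'$ from $u$.

In the interior case, fix a chain of cells along a conformal radius, down to depth $\rho'/2$. It starts at the auxiliary arc, or anywhere if that arc is absent. Whenever there is no mark, reveal the first cell of the chain that is still in the domain. The step ends when the revealed cells reach conformal distance $\rho'$, or when there is no mark and the chain is used up.

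Put $j=1$ in the boundary case, $j=2$ in the interior case, and $p=j-1/6$. We need three facts.
\begin{itemize}
\item \emph{In a singular step, $|\Delta\Psi|\lesssim\eps_1^{-C}\rho'^{\,j}$.} The special points move by $O(\rho')$ and $T$ by $O(\rho'^2)$. In the interior case we also use \eqref{eq:ends}.

\item \emph{In a singular step that is not interrupted by $\Lambda_r$, $\E[\Delta\theta^p]\gtrsim\rho'^{\,p}$.} In the boundary case, with probability at least $c$, a $\ominus$ path from the main arc and a $\oplus$ path from the free arc confine the exploration to a thin radial tube. The step then ends with $\theta\gtrsim\rho'$. This suffices if $C_0$ is large.

In the interior case, choose a half-plane chart and two boundary vertices $y,\infty$, at conformal distance $\asymp1$ from each other and from the step. Let $\tau'$ be the current boundary condition $\tau$ with these two marks added. Let $x_1,x_2$ be the marks of $\tau$ and $X=|x_1-x_2|$, with $X=0$ if there are none. Then
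\[\frac{Z^{\tau'}}{Z^\tau}=c_yc_\infty\Big(1+\frac{X^2}{(y-x_1)(y-x_2)}+O(r^{-c})\Big).\]
For $X=0$, and for $X$ at least a small negative power of $r$, this follows from Proposition \ref{prop:two}. It extends to the remaining $X$ because, by FKG, the left side increases with the $\ominus$ arc. The left side is a martingale, by the first identity in \eqref{eq:RN}. Lemma \ref{lem:local} and $\Delta\log\psi'(y)=-2t/(y-x_1)^2+O(\rho'^3)$ now give
\[\E[\Delta X^2]=\E[t]+O(\rho'^3).\]
With probability at least $c$, a $\oplus$ crosscut within conformal distance $\rho'$ encloses the chain and the auxiliary arc. The chain is then used up and $t\gtrsim\rho'^2$. So at the end of the step $\E[\theta^2]\gtrsim\rho'^2$ and $\theta\lesssim\rho'$. The claim follows if $C_0$ is large.

\item \emph{In a regular step, $\LG\theta^p\ge-C\eps_1^{-C}$.} The variance of $\theta$ is $3$. Its drift is $1/(2\theta)+O(1/\eps_1)$ in the boundary case, and at least $-1/\theta$ in the interior case. In both cases, $\LG\theta^p\ge\frac p4\theta^{p-2}-C\eps_1^{-1}\theta^{p-1}$.
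\end{itemize}
As before, the expected number of regular steps is $O(\rho^{-2}\log r)$, and their errors add up to a negative power of $r$. Since $\theta^p$ is bounded, the last two facts show that the expected number of singular steps is $O(\eps_1^{-C}\rho'^{-p}\log r)$. By the first fact, these change the expectation of $\Psi$ by $O(\eps_1^{-C}\rho'^{\,1/6}\log r)$. Therefore the expectation of $\Psi$ at the stopping time is its initial value plus $O(r^{-c})$.

\begin{proof}[Conclusion, free boundary]
If we stop because the main arc is small, Lemma \ref{lem:collide}(a) shows that both the current and the final value of $\Psi$ are $O(\eps_1^c)$ in expectation. This gives \eqref{eq:approx}. The proof of \eqref{eq:apriori} is unchanged, with the harmonic measure of the main arc in place of $s$ and Lemma \ref{lem:collide}(a) in place of (b).

On $\LA_r(D)\setminus\LB(r_1,r_2)$, take the innermost $\ominus$ half-circuit in $\Lambda_{r_2}\setminus\Lambda_{r_1}$. No $\oplus$ path crosses it, so the exploration must pass through its right foot before entering it. From then on it depends only on the spins inside. So the part of $D^r$ in $\Lambda_{r_1}$ is again determined by the spins in $\Lambda_{r_2}$, and \eqref{eq:main} follows as before.
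\end{proof}

\begin{proof}[Conclusion, interior]
If we stop with $T>\log1000$, then $\Psi=\chi(T^*)=0$. If we stop because the main arc is small, Lemma \ref{lem:collide}(a) shows that $T^*-T\lesssim\eps_1^{1/2}$ with probability $1-O(\eps_1^c)$. By \eqref{eq:ends} and \eqref{eq:tail}, for $\delta$ small,
\[\mu_D[\chi(T^*)]=r^\alpha M(D)+O(r^{-c}(r/R)^\alpha).\]
Suppose $\LA_{r/20}(D)$ holds and $\Lambda_{r/50}\setminus\Lambda_{r/100}$ contains a $\ominus$ circuit. This has probability $\gtrsim\pi(r,R)$ and implies $\chi(T^*)\gtrsim1$, which proves \eqref{eq:apriori}.

Next, $\chi(T^*)\ne0$ implies $\LA_r(D)$. Let $\Phi$ be defined like $\chi(T^*)$, with $\Lambda_{r_2}$ in place of $D$. On $\LA_r(D)\setminus\LB(r_1,r_2)$, both clusters contain a common $\oplus$ circuit, so $\Phi=\chi(T^*)$. Now (P4) gives \eqref{eq:main}.
\end{proof}

\section{Arm Probabilities}\label{sec:arms}

\subsection{Loss of memory}

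Fix $n\ge n_0$. Consider either a polygon with $E_m=\LA_m(D)$, or an annulus with $E_m=\LA(m,N)$. Let $R$ be less than $R(D)$ or $N$, and fix the spins outside $\Lambda_R$ so that $E_R$ holds. The resulting \emph{state} $\xi$ at scale $R$ consists of the boundary condition on $\partial\Lambda_R$ and the events $(E_m)_{m\le R}$, viewed as sets of configurations in $\Lambda_R$.

Revealing the spins in $\Lambda_R\setminus\Lambda_m$ produces a state at scale $m$ if $E_m$ holds. Let $Q_{R,m}$ be the corresponding sub-Markov kernel, and let $\Pi(\xi)=\mu_\xi[E_n]$. Then
\[Q_{R,m}\Pi=\Pi,\qquad Q_{R,m}1\lesssim\pi(m,R),\qquad\Pi\lesssim\pi(n,R)\text{ at scale }R.\]

\begin{proposition}\label{prop:mix}
Let $r$ be large, and let $g$ be a function of the states at scale $r$ with $|g|\le\pi(n,r)$. There is $\lambda\in\mathbb R$ such that, for all $R\ge r$,
\[|Q_{R,r}g-\lambda\Pi|\lesssim(r/R)^c\,\pi(n,R).\]
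\end{proposition}
\begin{proof}
Write $\pi_R=\pi(n,R)$. Fix constants $L_1$ large and $s_0$ small. From a state $\xi$ at a large scale $R$, trace all interfaces starting on $\partial\Lambda_R$ until they end or touch $\Lambda_{R/L_1}$. Off $\LB(R/L_1,R)$, there are two possibilities. Either $E_{R/L_1}$ has become impossible, or $D'$ is a polygon with $R/L_1\le R(D')\le R$ and $E_m=\LA_m(D')$ for $m\le R/L_1$.

Let $p(\xi)$ be the probability of obtaining such a polygon with separation at least $s_0$. When $\ell=0$, the separation is always $\gtrsim1$. When $\ell\ge1$, a polygon is obtained with probability $\lesssim\pi(R/L_1,R)$, and $R(D')=R/L_1$. By (P4) and Lemma \ref{lem:glue}, for $m\le R/(8L_1)$,
\begin{equation}\label{eq:dich}
\mu_\xi[E_m]\le\big(CL_1^{-c}+Cs_0^c+C'p(\xi)\big)\pi(m,R),\qquad\Pi(\xi)\ge c'p(\xi)\pi_R,
\end{equation}
where only $c',C'$ depend on $L_1,s_0$.

\emph{Drift.} Choosing $L_1,s_0$ suitably and using (P2), we find $C_1$ such that
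\begin{equation}\label{eq:drift}
\pi_m\,Q_{R,m}1\le\tfrac12\pi_R+C_1\Pi\qquad\text{whenever $R/m$ is large enough.}
\end{equation}

\emph{Minorization.} Call $\xi$ good if $\Pi(\xi)\ge\pi_R/(16C_1)$. With a new choice of $L_1,s_0$, the first bound in \eqref{eq:dich} for $m=n$ shows that $p(\xi)\gtrsim1$ for good $\xi$. Let $\rho=R/(8L_1)$ and $m=\rho/L_2$, with $L_2$ a large constant. On $E_m\setminus\LB(m,\rho)$, by (P5), the state at scale $m$ is a function of the spins in $\Lambda_\rho\setminus\Lambda_m$ alone.

Lemma \ref{lem:glue}(b) therefore gives $Q_{R,m}(\xi,\cdot)\ge\nu$ for all good $\xi$. Here $\nu$ is a constant multiple of the image of $\mu^\oplus_{\Lambda_{8\rho}}$, restricted to $\LA^{\rm sep}(m,2\rho)\setminus\LB(m,\rho)$, under this function. By (P3) and (P4), for $L_2$ large,
\[\nu(\Pi)\gtrsim\mu^\oplus_{\Lambda_{8\rho}}[\LA^{\rm sep}(n,2\rho)\setminus\LB(m,\rho)]\gtrsim\pi_R.\]
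So $\nu(\Pi)\ge c_2\Pi(\xi)$ for some $c_2\in(0,1)$. We take $L=8L_1L_2=R/m$ large enough for \eqref{eq:drift} as well.

\emph{Contraction.} Let $b=c_2/(4C_1)$, and suppose $|g|\le\Pi+b\pi_m$ at scale $m$. Changing the sign of $g$ if necessary, assume $\nu(g)\ge0$. By \eqref{eq:drift},
\[|Q_{R,m}g|\le V:=(1+C_1b)\Pi+\tfrac12b\pi_R.\]
At good states, the minorization improves the lower bound to $Q_{R,m}g\ge-V+\nu(\Pi)\ge-V+4C_1b\Pi$. At the other states, $4C_1b\Pi\le\frac14b\pi_R$. In both cases,
\[|Q_{R,m}g-2C_1b\Pi|\le(1-C_1b)\Pi+\tfrac34b\pi_R.\]
Thus, after a bounded multiple of $\Pi$ is subtracted, the supremum norm with weight $\Pi+b\pi_R$ has contracted by a fixed factor. Iterate over the scales $rL^i$. The subtracted multiples form a geometrically convergent series, and its sum is $\lambda$. Intermediate scales follow from $Q_{R,m}1\lesssim\pi(m,R)$ and (P2).
\end{proof}

\subsection{Proofs of Theorems \ref{thm:const}, \ref{thm:poly} and \ref{thm:plane}}

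\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $\Phi$ be given by Proposition \ref{prop:mart}, and put $g(\xi)=\mu_\xi[\Phi\one_{E_r}]$ at scale $r_2$. Then $|g|\lesssim\pi(r,r_2)\asymp\pi(n,r_2)/\pi(n,r)$. Let $D$ be a polygon with $R=R(D)\in[r^{1+3\delta},r^{1+4\delta}]$. Apply Proposition \ref{prop:mix} at scale $R/2$ and average over the state. We get a number $\lambda_r$, independent of $D$, with
\[\big|\mu_D[\Phi\one_{\LA_r(D)}]-\lambda_r\mu_D[\LA_n(D)]\big|\lesssim(r_2/R)^c\,\pi(r,R).\]
By \eqref{eq:apriori} and \eqref{eq:main},
\[\big|r^\alpha M(D)-\lambda_r\mu_D[\LA_n(D)]\big|\lesssim r^{-c}(r/R)^\alpha.\]
For the evenly divided box $D_R$ we have $M(D_R)\asymp R^{-\alpha}$, so $\lambda_r>0$ for large $r$. With $A_r=r^\alpha/\lambda_r$,
\begin{equation}\label{eq:Ar}
\big|\mu_D[\LA_n(D)]-A_rM(D)\big|\lesssim A_r\,r^{-c}R^{-\alpha}.
\end{equation}
If $r\le r'\le2r$, the ranges of $R$ for $r$ and $r'$ overlap. Applying \eqref{eq:Ar} twice to the same $D_R$ gives $A_{r'}/A_r=1+O(r^{-c})$. These errors are summable over dyadic scales. Hence $A_r=C_n(1+O(r^{-c}))$ for some $C_n\in(0,\infty)$. Insert this in \eqref{eq:Ar} and use $M(D)\lesssim R^{-\alpha}$.
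\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
By Lemma \ref{lem:glue} and Theorem \ref{thm:poly},
\[\pi(n_0,N)\asymp\mu_{D_N}[\LA_{n_0}(D_N)]\asymp N^{-\alpha}.\]
By (P2), $\pi(n,N)\asymp\pi(n_0,N)/\pi(n_0,n)\asymp(n/N)^\alpha$. The boundary condition is irrelevant by (P1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Fix a small $\eps$ and put $m=\eps N$. Apply Proposition \ref{prop:mix} to a constant function at scale $m$. This gives $\lambda$ such that $|\mu_\xi[E_m]-\lambda\mu_\xi[E_n]|\lesssim\eps^c\pi(m,N)$ for all states at scale $N/2$. Average once over the states of the annulus, and once over those of $D_N$. In both cases $E_m$ has probability $\asymp\pi(m,N)$, so
\begin{equation}\label{eq:ratio}
\frac{\mu[\LA(n,N)]}{\mu_{D_N}[\LA_n(D_N)]}=\frac{\mu[\LA(m,N)]}{\mu_{D_N}[\LA_m(D_N)]}\,(1+O(\eps^c)).
\end{equation}
By \cite[Corollary 5.4]{Wu}, replacing $\mu$ by $\mu^\oplus_{\Lambda_{LN}}$ on the right costs a factor $1+O(L^{-c})$.

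The two events on the right are now macroscopic. The oriented loops under $\mu^\oplus_{\Lambda_{LN}}$ converge in law to nested $\mathrm{CLE}_3$ \cite{BH}. For even $k$, the interfaces of $D_N$ converge jointly in law \cite{BPW,PW}. Both convergences are for the uniform distance up to reparametrization. Our events are decided by the number of crossings of the annulus and by the oriented loops that meet or surround the two boxes. These data are continuous at the limit, unless one of the radii is a local extreme value of the sup-norm along a limit curve. There are only countably many such values. So, for Lebesgue almost every $(\eps,L)$, both probabilities converge as $N\to\infty$, and the limits are positive by Theorem \ref{thm:const} and Lemma \ref{lem:glue}.

By Theorem \ref{thm:poly}, $N^\alpha\mu_{D_N}[\LA_n(D_N)]$ has a positive limit. So by \eqref{eq:ratio}, the upper and lower limits of $N^\alpha\mu[\LA(n,N)]$ are positive and finite, and their ratio is $1+O(\eps^c+L^{-c})$. Let $\eps\to0$ and $L\to\infty$.
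\end{proof}

\end{document}
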